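\documentclass[leqno,11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=gray,citecolor=gray]{hyperref}
\usepackage{xcolor}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Non-compactness for the vacuum conformal constraint equations with positive mean curvature}
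\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The conformal method reduces the vacuum Einstein constraint equations to an elliptic system.
If the mean curvature is positive, then solutions of large volume are governed by the limit equation of Dahl, Gicquaud, and Humbert.
We construct obstruction maps at infinity for this system and use them to prove a converse to the limit equation criterion.
As a consequence, every conformal class on every closed manifold of dimension at least three carries smooth data with positive mean curvature whose solutions have unbounded volume.
These data can be chosen close to constant mean curvature data in $C^\beta$ for $\beta<1/2$, but in general not for $\beta>1/2$.
\end{abstract}

\section{Introduction}

The conformal method produces initial data for the vacuum Einstein equations from a metric $g$, a transverse-traceless tensor $\sigma$, and a mean curvature function $\tau$.
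On closed manifolds it is well understood if $\tau$ is constant \cite{Ise95} or has small derivative \cite{IM96,ACI08}.
Solutions also exist if $g$ is Yamabe positive and $\sigma\neq0$ is small \cite{HNT09,Max09}; see \cite{CG26} for a recent treatment.
Outside these regimes the main obstacle is the absence of an upper bound on the conformal factor.
Dahl, Gicquaud, and Humbert \cite{DGH12} showed that, for $\tau>0$, such a bound can fail only if a certain homogeneous equation, the limit equation, has a non-trivial solution.

This leaves a compactness problem: can the set of solutions for a fixed datum with $\tau>0$ actually be unbounded, and do solutions of the limit equation cause this?
Dilts, Holst, Kozareva, and Maxwell \cite[Section 1.2]{DHKM17} list even the existence of solutions of the limit equation as essentially open, and Anderson \cite{And18} singles out properness as the key to the global theory.
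In this paper we answer both questions.
Theorem~\ref{Thm_Converse} shows that every regular solution of the limit equation gives rise to unbounded solutions for nearby data.
Theorem~\ref{Thm_Regular} constructs regular solutions in every conformal class.
Together they yield our main result, Theorem~\ref{Thm_Main}: compactness fails, for smooth data with $\sigma=0$ and $\tau>0$, in every conformal class and every dimension $n\geq3$.

The closest earlier results are the following.
A solution of the limit equation on the sphere was found in \cite[Proposition 1.6]{DGH12}.
Nguyen \cite{Ngu15,Ngu18} obtained a second solution, and a solution with $\sigma=0$, for Yamabe positive metrics under a non-generic condition on $\tau$.
Castillon and Nguyen \cite{CN26} study spherically symmetric data.
Maxwell \cite{Max15} found one-parameter families of solutions on flat tori; they require a weighted mean of $\tau$ to vanish.
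Premoselli and Wei \cite{PW16} proved non-compactness in dimensions $n\geq6$ in the presence of a focusing scalar field.
Their solutions form bubbles, as do Brendle's for the Yamabe equation \cite{Bre08}.
Ours do not: they tend to infinity uniformly on the manifold.
We know of no earlier vacuum datum on a closed manifold with $\tau>0$ whose solutions have unbounded volume.

Our approach comes from gauge theory.
Doan and Walpuski \cite{DW20} blow up the Seiberg--Witten equation, invert its degenerating linearization uniformly by eliminating the block which becomes algebraic in the limit, and obtain an obstruction map with an expansion in $\varepsilon^2$.
We follow their scheme, with the limit equation in the role of the Fueter equation.
The new point is that all coefficients of the expansion can be prescribed by small oscillations of the data.
The way in which oscillations are combined and mollified goes back to Nash \cite{Nas54,Nas56}, and the way in which they are summed to Borel's lemma.

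\section{Main results}

Throughout, $(M,g)$ is a closed, connected, smooth Riemannian manifold of dimension $n\geq3$, with scalar curvature $R$ and non-negative Laplacian $\Delta$.
We identify vector fields with $1$--forms and set
\[
N:=\frac{2n}{n-2},\qquad \alpha:=\frac{4(n-1)}{n-2},\qquad \kappa:=\frac{n-1}{n},\qquad p:=4n.
\]
The conformal Killing operator is $LW:=\mathcal{L}_Wg-\frac2n(\dv W)g$.
We fix a smooth transverse-traceless tensor $\sigma$.

\subsection{The conformal method}

\begin{definition}
The \textbf{parameter space} $\cP$ consists of the pairs $\bp=(u,\tau)$ of smooth positive functions on $M$.
The \textbf{conformal constraint equations} for a positive function $\varphi$ and a vector field $W$ are
\begin{equation}\label{Eq_Constraints}
\begin{split}
(\alpha\Delta+R)\varphi+\kappa\tau^2\varphi^{N-1}&=|S|^2\varphi^{-N-1},\\
\dv S&=\kappa\varphi^N d\tau,
\end{split}
\qquad\text{with } S=\sigma+uLW.
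\end{equation}
The \textbf{volume} of a solution is $\int_M\varphi^N$.
\end{definition}

A solution determines the vacuum initial data $\hat g=\varphi^{N-2}g$, $\hat K=\frac{\tau}{n}\hat g+\varphi^{-2}S$, and its volume is that of $\hat g$.
For $u=1$ this is the classical conformal method.
In general, it is the conformal thin sandwich method with lapse $1/(2u)$.
The two are equivalent \cite{Max14}: $(\varphi,W)$ solves \eqref{Eq_Constraints} if and only if $(u^{-1/N}\varphi,W)$ solves the classical equations for
\begin{equation}\label{Eq_Covariance}
(u^{2/n}g,\;u^{-2/N}\sigma,\;\tau),
\end{equation}
and both describe the same initial data.
Thus varying $u$ amounts to varying $g$ in its conformal class.

\subsection{The blown-up equation and the limit equation}

To study large solutions we substitute $(t^{-(n-2)/4}\varphi,\,t^{-n/2}W)$ for $(\varphi,W)$, with $t>0$.

\begin{definition}
The \textbf{blown-up constraint equations} for $t\geq0$ are
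\begin{equation}\label{Eq_BlownUp}
\begin{split}
t(\alpha\Delta+R)\varphi+\kappa\tau^2\varphi^{N-1}&=|S|^2\varphi^{-N-1},\\
\dv S&=\kappa\varphi^N d\tau,
\end{split}
\qquad\text{with } S=t^{n/2}\sigma+uLW.
\end{equation}
\end{definition}

A solution with $t>0$ corresponds to a solution of \eqref{Eq_Constraints} of volume $t^{-n/2}\int_M\varphi^N$.
For $t=0$ the first equation is algebraic; it says that
\begin{equation}\label{Eq_Algebraic}
\sqrt\kappa\,\tau\varphi^N=|S|.
\end{equation}
The second equation then becomes the \textbf{limit equation}
\begin{equation}\label{Eq_Limit}
\dv(uLW)=\sqrt\kappa\,|uLW|\,d\log\tau .
\end{equation}

\begin{definition}
A smooth solution $W$ of \eqref{Eq_Limit} is \textbf{regular} if $LW$ vanishes nowhere.
\end{definition}

In view of \eqref{Eq_Covariance}, the limit equation criterion reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{DGH12}}]\label{Thm_DGH}
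Suppose that $g$ has no non-zero conformal Killing field, and that $\sigma\neq0$ or $g$ is Yamabe negative.
If there is no $a\in(0,1]$ for which $\dv(uLW)=a\sqrt\kappa\,|uLW|\,d\log\tau$ has a non-zero solution $W\in W^{2,p}$, then the set of solutions of \eqref{Eq_Constraints} is non-empty and compact in $W^{2,p}$.
\end{theorem}

We use this result only in Appendix~\ref{Sec_Exponent}.

\subsection{The obstruction map at infinity}

Let $W_0$ be a regular solution of \eqref{Eq_Limit} for $\bp_0=(u_0,\tau_0)\in\cP$.
Set $S_0:=u_0LW_0$.
The linearization of the limit equation at $W_0$ is the elliptic operator
\[
DV:=\dv(u_0LV)-\sqrt\kappa\,\frac{\langle S_0,u_0LV\rangle}{|S_0|}\,d\log\tau_0 .
\]
Set $I:=\ker D$ and $O:=\ker D^*$.
These are finite dimensional spaces of smooth vector fields.
They are non-zero, because $D$ has index zero and $W_0\in I$.

A \textbf{family} in an open subset $U\subset\cP$ is a map from a compact space to $U$ which is continuous for the $C^\infty$--topology.
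Some of our statements require $t^{n/2}\sigma$ to be a polynomial in $t$; that is:
\begin{equation}\label{Eq_Parity}
\sigma=0\quad\text{or}\quad n\text{ is even}.
\end{equation}

\begin{theorem}\label{Thm_Kuranishi}
There are $t_0>0$, a $C^1$--open neighborhood $U$ of $\bp_0$ in $\cP$, and a map
\[
\ob\colon[0,t_0)\times U\to O,
\]
Lipschitz in the second variable with respect to the $C^1$--norm, such that the following hold:
\begin{enumerate}
\item If $t>0$ and $\ob(t,\bp)=0$, then \eqref{Eq_Constraints} has a smooth solution for $\bp$ of volume at least $ct^{-n/2}$. Here $c>0$ is a constant.
\item The map $\ob_0:=\ob(0,\cdot)$ does not depend on $\sigma$ and vanishes at $\bp_0$. Moreover, $\ob(t,\cdot)\to\ob_0$ as $t\to0$, uniformly on every family.
\item If \eqref{Eq_Parity} holds, then there are maps $\ob_i\colon U\to O$, continuous on families, such that for every $j$ and uniformly on every family
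\[
\ob(t,\bp)=\sum_{i=0}^jt^i\ob_i(\bp)+\cO(t^{j+1}).
\]
\end{enumerate}
\end{theorem}

This is the analog of the Kuranishi map of \cite{DW20}.
We have frozen the coordinate in $I$, since we only need to produce solutions.

\subsection{Non-compactness}

The following is a converse to Theorem~\ref{Thm_DGH}.
It requires no transversality, and $g$ may have conformal Killing fields.

\begin{theorem}\label{Thm_Converse}
Suppose that the limit equation for $\bp_0\in\cP$ has a regular solution.
\begin{enumerate}
\item For every $\sigma$ and every $C^\infty$--neighborhood of $\bp_0$, the volumes of the solutions of \eqref{Eq_Constraints} with parameters in this neighborhood are unbounded.
\item If \eqref{Eq_Parity} holds, then every $C^1$--neighborhood of $\bp_0$ contains a single $\bp\in\cP$ for which \eqref{Eq_Constraints} has a sequence of smooth solutions whose volumes tend to infinity.
\end{enumerate}
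\end{theorem}

The hypothesis is satisfied in abundance.

\begin{theorem}\label{Thm_Regular}
For every smooth $\tau_*>0$, $\beta\in(0,1/2)$, and $\delta>0$, there is a $(u,\tau)\in\cP$ with
$\|u-1\|_{C^\beta}+\|\tau-\tau_*\|_{C^\beta}<\delta$
for which the limit equation has a regular solution.
\end{theorem}

Theorems~\ref{Thm_Converse} and~\ref{Thm_Regular} and \eqref{Eq_Covariance} immediately give the main result.

\begin{theorem}\label{Thm_Main}
Let $(M,g)$ be a closed, connected Riemannian manifold of dimension $n\geq3$.
Let $\tau_*>0$ be smooth, $\beta\in(0,1/2)$, and $\delta>0$.
There are a smooth metric $g'$ conformal to $g$ and a smooth function $\tau>0$ with
\[
\|g'-g\|_{C^\beta}+\|\tau-\tau_*\|_{C^\beta}<\delta
\]
such that the classical vacuum conformal constraint equations for $(g',0,\tau)$ have a sequence of smooth solutions whose volumes tend to infinity.
If $n$ is even, then the same holds with $0$ replaced by the conformal rescaling of any given transverse-traceless tensor of $g$.
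\end{theorem}

If $g$ is Yamabe negative and has no conformal Killing fields, then these data satisfy the standing hypotheses of Theorem~\ref{Thm_DGH}, and its conclusion fails.
For such $g$ and $\tau_*=1$, Theorem~\ref{Thm_Main} is false for every $\beta>1/2$; see Proposition~\ref{Prop_Exponent}.

\begin{remark}
If $n$ is odd and $\sigma\neq0$, then half-integer powers of $t$ enter the expansion of $\ob$.
In that case we prove only part (1) of Theorem~\ref{Thm_Converse}.
We also make no claim about non-regular solutions of the limit equation, or about $\beta=1/2$.
\end{remark}

Here is the mechanism.
If $u$ and $\tau$ oscillate out of phase with frequency $k$, then the product $\varphi^Nd\tau$ acquires a non-zero mean, which can be any prescribed $1$--form.
For $t>0$ the first equation in \eqref{Eq_BlownUp} damps this mean by a factor of the form $(1+tk^2\mu)^{-1}$.
Its $j$--th Taylor coefficient has size $k^{2j}$.
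Therefore $\ob_j$ can be changed at will by a perturbation which is small in $C^j$.

\section{Deformation theory around $t=0$}\label{Sec_Kuranishi}

Define $\varphi_0$ by \eqref{Eq_Algebraic} and set $x_0:=(\varphi_0,W_0,0)$.
For $t>0$ let $C_t$ be the space of $\psi\in C^0$ with $\Delta\psi\in C^0$, with the norm $\|\psi\|_{C^0}+t\|\Delta\psi\|_{C^0}$.
Set $C_0:=C^0$.
Let $I^\perp\subset W^{2,p}$ be the $L^2$--orthogonal complement of $I$, and set
\[
X_t:=C_t\oplus I^\perp\oplus O .
\]
For $x=(\varphi,W,o)\in x_0+X_t$ with $\varphi>0$ define
\[
\cE_{t,\bp}(x):=
\begin{pmatrix}
t(\alpha\Delta+R)\varphi+\kappa\tau^2\varphi^{N-1}-|t^{n/2}\sigma+uLW|^2\varphi^{-N-1}\\
\dv(uLW)-\kappa\varphi^Nd\tau-o
\end{pmatrix}\in C^0\oplus L^p .
\]
Zeros of $\cE_{t,\bp}$ with $o=0$ solve \eqref{Eq_BlownUp}.

\subsection{Inverting the linearization}

By \eqref{Eq_Algebraic}, the linearization at $(x_0,\bp_0)$, with the term $t^{n/2}\sigma$ omitted, is
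\[
\cL_t(\psi,V,o)=\bigl(H_t\psi-\mathfrak bV,\;\dv(u_0LV)-\mathfrak c\psi-o\bigr).
\]
Here
\begin{gather*}
H_t:=t(\alpha\Delta+R)+q,\qquad q:=2N|S_0|^2\varphi_0^{-N-2},\\
\mathfrak bV:=2\varphi_0^{-N-1}\langle S_0,u_0LV\rangle,\qquad
\mathfrak c\psi:=N\kappa\varphi_0^{N-1}\psi\,d\tau_0 .
\end{gather*}

\begin{prop}\label{Prop_Inverse}
For $0\leq t\ll1$, the operator $\cL_t\colon X_t\to C^0\oplus L^p$ is invertible, and its inverse is bounded independently of $t$.
\end{prop}

\begin{proof}
Since $W_0$ is regular, $q>0$.
By the maximum principle, $H_t\colon C_t\to C^0$ has a uniformly bounded inverse for $t\ll1$.
If $r$ is smooth, then $H_t(r/q)=r+\cO(t)$ and thus $H_t^{-1}r\to r/q$ in $C^0$.
By density the same holds for every $r\in C^0$.
Since $\mathfrak b\colon W^{2,p}\to C^0$ is compact, $H_t^{-1}\mathfrak b\to q^{-1}\mathfrak b$ in the operator norm.

Eliminating $\psi$ leaves the operator
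\[
(V,o)\mapsto\dv(u_0LV)-\mathfrak cH_t^{-1}\mathfrak bV-o .
\]
It converges in norm to $(V,o)\mapsto DV-o$, which is an isomorphism $I^\perp\oplus O\to L^p$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_Kuranishi}}

Apart from the linear term $t(\alpha\Delta+R)\varphi$, the map $\cE_{t,\bp}(x)$ is a fixed smooth function of $x\in C^0\oplus W^{2,p}\oplus O$, $\bp\in C^1$, and $t^{n/2}\sigma\in C^0$.
Hence there are $\rho,t_0>0$ and a $C^1$--open neighborhood $U$ of $\bp_0$ such that $x\mapsto x-\cL_t^{-1}\cE_{t,\bp}(x)$ has Lipschitz constant at most $1/2$ on the ball $B_\rho(x_0)\subset x_0+X_t$ for all $(t,\bp)\in[0,t_0)\times U$.
We take $\rho$ so small that $\varphi\geq\varphi_0/2$ and $LW\neq0$ on this ball.
On $B_\rho(x_0)$ the linearization of $\cE_{t,\bp}$ is uniformly invertible and
\begin{equation}\label{Eq_Lipschitz}
\|x-x'\|_{X_t}\leq C\|\cE_{t,\bp}(x)-\cE_{t,\bp}(x')\|_{C^0\oplus L^p}.
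\end{equation}
We have $\cE_{t,\bp}(x_0)=\cO(t+\|\bp-\bp_0\|_{C^1})$.
After shrinking $t_0$ and $U$, there is thus a unique zero $x(t,\bp)$ in $B_\rho(x_0)$, and it lies in $B_{\rho/2}(x_0)$.
Define $\ob(t,\bp)$ to be its component in $O$.
By \eqref{Eq_Lipschitz}, $\ob$ is Lipschitz in $\bp$.

Elliptic regularity shows that $x(t,\bp)$ is smooth.
For $t=0$ one first eliminates $\varphi$ by \eqref{Eq_Algebraic} and uses $LW\neq0$.
The same estimates show that $x(0,\bp)$ is continuous on families as a map to $C^\infty$.
This proves (1).
Applying \eqref{Eq_Lipschitz} to $x(t,\bp)$ and $x(0,\bp)$ proves (2).

Suppose that \eqref{Eq_Parity} holds.
There is a unique formal power series solution
\begin{equation}\label{Eq_Formal}
\bar x(\bp)=\sum_{i\geq0}t^ix_i(\bp)\qquad\text{with leading term } x(0,\bp).
\end{equation}
Indeed, each further coefficient is obtained from the previous ones by inverting the linearization of $\cE_{0,\bp}$ at $x(0,\bp)$.
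This inverse preserves smoothness, so the coefficients are smooth and continuous on families.
Let $\ob_i(\bp)$ be the component of $x_i(\bp)$ in $O$.
For small $t$, the truncation of $\bar x(\bp)$ at order $j$ lies in $B_\rho(x_0)$ and solves the equation up to $\cO(t^{j+1})$.
Now \eqref{Eq_Lipschitz} gives (3).\qed

\section{Phases and amplitudes}\label{Sec_Phases}

For a covector $\xi\neq0$, the symbol of $L$ is
\[
L_\xi w:=\xi\otimes w+w\otimes\xi-\tfrac2n\langle\xi,w\rangle g .
\]
It is injective.
Its image is the orthogonal complement, in the trace-free symmetric tensors, of those which annihilate $\xi$.
Thus every trace-free symmetric $S$ decomposes orthogonally as
\begin{equation}\label{Eq_Transverse}
S=S^\xi+L_\xi w(\xi,S)\qquad\text{with } S^\xi(\xi,\cdot)=0 .
\end{equation}

\begin{lemma}\label{Lem_Phases}
Let $S_0$ be a smooth, nowhere vanishing, trace-free symmetric tensor.
There are finitely many smooth functions $\chi_m,\theta_m$ and vector fields $\xi_m$ such that:
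\begin{enumerate}
\item $d\theta_m\neq0$ and $S_0^{d\theta_m}\neq0$ on $\supp\chi_m$,
\item $d(\theta_m\pm\theta_{m'})\neq0$ on $\supp\chi_m\cap\supp\chi_{m'}$ for $m\neq m'$, and
\item every $1$--form $J$ satisfies $J=\sum_m\chi_m^2J(\xi_m)\,d\theta_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a point.
If $S_0^\xi=0$ for every $\xi$ in an orthonormal eigenbasis of $S_0$, then any $n-1$ eigenvalues agree.
Since $n\geq3$, this forces $S_0=0$.
By analyticity in $\xi$, we have $S_0^\xi\neq0$ for a dense set of $\xi$; in particular, for some basis.
By compactness we find $\chi_m,\theta_m$ satisfying (1) such that $\sum_m\chi_m^2\,d\theta_m\otimes d\theta_m$ is positive definite.
Multiplying the $\theta_m$ by rapidly increasing constants arranges (2).
For (3), let $\xi_m$ be the image of $d\theta_m$ under the inverse of this tensor.
\end{proof}

We write $S^m:=S^{d\theta_m}$.
For $S$ uniformly close to $S_0$ and a $1$--form $J$ set
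\[
\lambda_m(S,J):=\frac{2\chi_mJ(\xi_m)|S|}{\sqrt\kappa\,|S^m|^2}.
\]
This is a smooth pointwise function of $S$ and $J$, it is supported in $\supp\chi_m$, and
\begin{equation}\label{Eq_Force}
\frac{\sqrt\kappa}{2}\sum_m\chi_m\lambda_m(S,J)\frac{|S^m|^2}{|S|}\,d\theta_m=J .
\end{equation}

We call a term \textbf{oscillatory} if it is a finite sum of expressions $ae^{\ri k\vartheta}$, where $\vartheta$ is one of $\pm\theta_m$, $\pm2\theta_m$, $\pm\theta_m\pm\theta_{m'}$ with $m\neq m'$, and $a$ is supported in the intersection of the supports of the corresponding cut-off functions.
With $\zeta:=\nabla\vartheta/|d\vartheta|^2$ we have
\begin{equation}\label{Eq_Parts}
ae^{\ri k\vartheta}=\frac1{\ri k}\Bigl(\dv(e^{\ri k\vartheta}\zeta\otimes a)-e^{\ri k\vartheta}\dv(\zeta\otimes a)\Bigr).
\end{equation}
Iterating this shows that, for fixed smooth $a$, the pairing of $ae^{\ri k\vartheta}$ with a smooth tensor is $\cO(k^{-\infty})$.

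\section{Prescribing the coefficients of the obstruction}\label{Sec_Waves}

Assume the situation of Theorem~\ref{Thm_Kuranishi} and \eqref{Eq_Parity}.
Apply Lemma~\ref{Lem_Phases} to $S_0$.
Shrink $U$ so that, for $\bp\in U$, the tensor $S=uLW$ belonging to $x(0,\bp)$ satisfies $S^m\neq0$ on $\supp\chi_m$.

\begin{prop}\label{Prop_Waves}
Let $\bp\colon B\to U$ be a family and let $B'\subset O$ be a closed ball.
Let $j\geq0$ and $s\geq\max\{j,1\}$ be integers.
For $k\gg1$ there are families $\bp_k\colon B\times B'\to U$ such that, as $k\to\infty$ and uniformly in $(a,b)\in B\times B'$:
\begin{enumerate}
\item $\|\bp_k(a,b)-\bp(a)\|_{C^s}=\cO(k^{-1/4})$,
\item $\ob_i(\bp_k(a,b))-\ob_i(\bp(a))=\cO(k^{2i-2s})$ for $i<j$, and
\item $k^{2s-2j}\bigl(\ob_j(\bp_k(a,b))-\ob_j(\bp(a))\bigr)\to b$.
\end{enumerate}
\end{prop}

\begin{proof}
\setcounter{step}{0}
We suppress $(a,b)$; by compactness all constants are uniform in these variables.
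Write $\bp=(u,\tau)$.
Let $\bar x=(\bar\varphi,\bar W,\bar o)$ be the formal solution \eqref{Eq_Formal}.
Denote the leading terms of $\bar\varphi$ and $\bar W$ by $\varphi$ and $W$, and set
\[
S:=uLW,\qquad q:=2N|S|^2\varphi^{-N-2},\qquad\mu_m:=\alpha|d\theta_m|^2/q .
\]
Define $\bp_k:=(u(1+v),\tau(1+h))$ by
\[
v:=k^{-s-\frac14}\sum_m\chi_m\cos k\theta_m,\qquad
h:=k^{-s-\frac34}\sum_m\nu_m\sin k\theta_m,
\]
with $\nu_m:=-(-\mu_m)^{-j}\lambda_m(S,b)$.
Evidently, (1) holds.
From now on we compute modulo $t^{j+1}$.

\begin{step}
Norms adapted to the frequency.
\end{step}

Set $\eta:=1/(100(j+1))$.
For a tensor $T$ and a polynomial $\sum_{i\leq j}t^iT_i$ define
\[
|T|_l:=\|T\|_{C^0}+k^{-l-\eta}\|T\|_{C^{l,\eta}},\qquad
\tn{\textstyle\sum_it^iT_i}:=\sum_{i=0}^jk^{-2i}|T_i|_{2(j-i)+1}.
\]
By the interpolation inequalities for H\"older norms, multiplication and the operator $t\Delta$ are bounded in $\tn{\cdot}$, uniformly in $k$.
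Likewise, taking a real power is a smooth map near $\bar\varphi$ whose derivatives are uniformly bounded.
A fixed polynomial with smooth coefficients differs from its leading term by $\cO(k^{-2})$.

For a variation $y=(\psi,V,o)$ and a right-hand side $r=(r',r'')$ set
\begin{align*}
\|y\|_+&:=\tn\psi+\tn V+\tn{\nabla V}+\tn o,\\
\|r\|_-&:=\tn{r'}+\inf\{\tn{T}+\tn{T'}:r''=\dv T+T'\}.
\end{align*}
Let $\bar\cL=\sum_lt^l\bar\cL_l$ be the linearization of $\cE_{t,\bp}$ at $\bar x$.
We claim that
\begin{equation}\label{Eq_FormalInverse}
\|\bar\cL^{-1}r\|_+\leq Ck^{1/100}\|r\|_- .
\end{equation}
The equation $\bar\cL y=r$ reads $\bar\cL_0y_i=r_i-\sum_{l\geq1}\bar\cL_ly_{i-l}$.
After eliminating $\psi$, the operator $\bar\cL_0$ becomes $\dv(uL\,\cdot)$ plus terms of lower order and of finite rank.
It is invertible and independent of $k$.
The Schauder estimates bound $\psi$ and $\nabla V$ in $C^{l,\eta}$ by $r'$, $T$, and $T'$ in $C^{l,\eta}$, for every $l\geq0$.
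In terms of $|\cdot|_l$ they lose a factor $k^\eta$, which comes from the bound in $C^0$.
Among the $\bar\cL_l$ with $l\geq1$, the only term which loses derivatives is $\alpha\Delta\psi$ in $\bar\cL_1$, and the norm $\tn\cdot$ accounts for it.
Induction on $i$ proves \eqref{Eq_FormalInverse}.

\begin{step}
An approximate solution.
\end{step}

Define $y_1:=(\psi,V,0)$ by
\begin{align*}
\psi&:=k^{-s-\frac14}\sum_m\chi_m\cos(k\theta_m)\,\frac{\varphi|S^m|^2}{N|S|^2}\,\frac1{1+tk^2\mu_m},\\
V&:=-k^{-s-\frac54}\sum_m\chi_m\sin(k\theta_m)\,w(d\theta_m,LW).
\end{align*}
The component of $V$ in $I$ is $\cO(k^{-\infty})$, and we tacitly subtract it.
We have $\|y_1\|_+=\cO(k^{-s-1/4})$.
We claim that
\begin{equation}\label{Eq_Residual}
\|\cE_{t,\bp_k}(\bar x+y_1)\|_-=\cO(k^{-s-3/4}).
\end{equation}

By \eqref{Eq_Transverse}, in the norm $\tn\cdot$,
\begin{equation}\label{Eq_DeltaS}
u(1+v)L(\bar W+V)-uL\bar W=k^{-s-\frac14}\sum_m\chi_m\cos(k\theta_m)S^m+\cO(k^{-s-\frac54}).
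\end{equation}
In the first equation, $t\alpha\Delta+q$ acts on the $m$--th summand of $\psi$ as multiplication by $q(1+tk^2\mu_m)$, up to an error $\cO(k^{-s-5/4})$.
The result is
\[
2k^{-s-\frac14}\varphi^{-N-1}\sum_m\chi_m\cos(k\theta_m)|S^m|^2 .
\]
Since $\langle S,S^m\rangle=|S^m|^2$, this cancels the linear contribution of \eqref{Eq_DeltaS}.
The change of $\tau$ contributes $\cO(k^{-s-3/4})$, and all other terms are smaller.

In the second equation, no factor $k$ arises from the divergence of the sum in \eqref{Eq_DeltaS}, because $S^m(d\theta_m,\cdot)=0$.
This divergence and the term $N\kappa\bar\varphi^{N-1}\psi\,d\tau$ are oscillatory of size $k^{-s-1/4}$.
By \eqref{Eq_Parts} they contribute $\cO(k^{-s-5/4})$ to $\|\cdot\|_-$.
The term
\[
\bar\varphi^Nd(\tau h)=\dv(\bar\varphi^N\tau h\,g)-\tau h\,d\bar\varphi^N
\]
contributes $\cO(k^{-s-3/4})$.
Since $\tn{dh}=\cO(k^{-s+1/4})$, the remaining products are $\cO(k^{-2s})$.
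As $s\geq1$, this proves \eqref{Eq_Residual}.

\begin{step}
The exact formal solution.
\end{step}

Within distance $\cO(k^{-s-1/4})$ of $\bar x$, the derivative of $\cE_{t,\bp_k}$ differs from $\bar\cL$ by $\cO(k^{-s+1/4})$, as an operator from $\|\cdot\|_+$ to $\|\cdot\|_-$.
By \eqref{Eq_FormalInverse}, \eqref{Eq_Residual}, and the contraction principle, there is a solution $\bar x+y_1+y_2$ with
\begin{equation}\label{Eq_Correction}
\|y_2\|_+=\cO(k^{-s-\frac34+\frac1{100}}).
\end{equation}
The leading term of $y:=y_1+y_2$ is $\cO(k^{-1/4})$ in $C^0\oplus C^2\oplus O$.
By the uniqueness statements in Section~\ref{Sec_Kuranishi}, $\bar x+y$ is the truncation of $\bar x(\bp_k)$.

\begin{step}
We prove (2) and (3).
\end{step}

Expand $\cE_{t,\bp_k}(\bar x+y)=0$ around $(\bar x,\bp)$.
The terms which are linear in $(v,h)$ and do not involve $y$ are oscillatory.
The terms of higher order which do not contain $dh$ are $\cO(k^{-2s-1/2})$ in $\|\cdot\|_-$.
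In those which contain $dh$, \eqref{Eq_Correction} allows us to replace $y$ by $y_1$.
Thus
\[
\bar\cL y=\bigl(0,\,N\kappa\tau\varphi^{N-1}\psi\,dh\bigr)+\text{oscillatory}+\cO(k^{-2s-\frac12+\frac1{100}}).
\]
The non-oscillatory part of $\psi\,dh$ comes from the terms $\cos^2k\theta_m$.
Using \eqref{Eq_Algebraic}, we obtain
\begin{equation}\label{Eq_Mean}
\bar\cL y=-\sum_{i=0}^jt^ik^{2i-2s}(0,G_i)+\text{oscillatory}+\cO(k^{-2s-\frac12+\frac1{100}}),
\end{equation}
with the $k$--independent $1$--forms
\[
G_i:=-\frac{\sqrt\kappa}{2}\sum_m\chi_m\nu_m(-\mu_m)^i\frac{|S^m|^2}{|S|}\,d\theta_m .
\]
By \eqref{Eq_Force}, $G_j=b$.

Transposing the recursion in Step~1 and using elliptic regularity shows the following.
The coefficient of $t^i$ in the $O$--component of $\bar\cL^{-1}r$ is a sum of pairings of $r_0,\dots,r_i$ with smooth tensors which do not depend on $k$.
The amplitudes of the oscillatory terms in \eqref{Eq_Mean} are fixed smooth tensors times powers of $k$, so these terms contribute $\cO(k^{-\infty})$.
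The error term and the terms with $G_l$, $l<i$, contribute $o(k^{2i-2s})$.
Therefore,
\[
\ob_i(\bp_k)-\ob_i(\bp)=k^{2i-2s}\bigl(\Pi G_i+o(1)\bigr),
\]
where $\Pi G$ is the $O$--component of $-\bar\cL_0^{-1}(0,G)$.
Finally, $\Pi b=b$ because $\bar\cL_0(0,0,b)=(0,-b)$.
\end{proof}

\section{Proof of Theorem \ref{Thm_Converse}}

Let $B$ be a product of $d$ closed balls in $O$.
Call a continuous map $B\to O^d$ \textbf{essential} if it has no zero on $\partial B$ and its Brouwer degree is non-zero.
An essential map has a zero.
It remains essential under uniformly small perturbations and under composition with linear isomorphisms of $O^d$.

Apply Proposition~\ref{Prop_Waves} to the constant family $\bp_0$, with $j=0$, any $s\geq1$, and $B'$ the unit ball.
This is legitimate for every $\sigma$, since $\ob_0$ does not depend on $\sigma$.
Because $\ob_0(\bp_0)=0$, the map $k^{2s}\ob_0\circ\,\bp_k$ converges to the identity of $B'$.
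Hence there is a family, as close to $\bp_0$ in $C^s$ as we wish, on which $\ob_0$ is essential.
By Theorem~\ref{Thm_Kuranishi}(2), $\ob(t,\cdot)$ has a zero on this family for every small $t>0$.
This proves (1).

To prove (2), let $T\subset(0,t_0)$ be finite and $j\geq1$.
We say that a family $\bp\colon B\to U$ has \textbf{type} $(T,j)$ if
\[
\Phi_{T,j}:=\bigl((\ob(t,\cdot))_{t\in T},\,\ob_0,\dots,\ob_{j-1}\bigr)
\]
is essential on it.
We have just found families of type $(\varnothing,1)$.

\setcounter{step}{0}
\begin{step}
Suppose that $\bp$ has type $(T,j)$ and $\delta>0$.
Then there is a family $\bp'\colon B\times B'\to U$ of type $(T,j+1)$ with $\|\bp'(a,b)-\bp(a)\|_{C^j}<\delta$.
\end{step}

Let $B'$ be a ball about $0$ of radius larger than $\max_B|\ob_j\circ\,\bp|$.
Apply Proposition~\ref{Prop_Waves} with $s=j$.
Since each $\ob(t,\cdot)$ is Lipschitz in $C^1$, the map $\Phi_{T,j+1}\circ\bp_k$ converges uniformly to
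\[
(a,b)\mapsto\bigl(\Phi_{T,j}(\bp(a)),\;\ob_j(\bp(a))+b\bigr).
\]
This is homotopic, without zeros on the boundary, to $(\Phi_{T,j}\circ\bp)\times\mathrm{id}$.
Hence we can take $\bp'=\bp_k$ with $k\gg1$.

\begin{step}
A family of type $(T,j+1)$ has type $(T\cup\{t\},j)$ for every sufficiently small $t>0$.
\end{step}

By Theorem~\ref{Thm_Kuranishi}(3),
\[
t^{-j}\Bigl(\ob(t,\cdot)-\sum_{i<j}t^i\ob_i\Bigr)\to\ob_j
\]
uniformly on the family.
Thus $\Phi_{T,j+1}$ remains essential if its last component is replaced by the left-hand side.
The resulting map differs from $\Phi_{T\cup\{t\},j}$ by a linear isomorphism.

\begin{step}
Conclusion.
\end{step}

Fix $\delta>0$ such that the closed $C^1$--ball of radius $3\delta$ about $\bp_0$ consists of pairs of positive functions, and its smooth elements lie in $U$ and in the given neighborhood.
Start with a family $\bp^1$ of type $(\varnothing,1)$ within distance $\delta$ of $\bp_0$.
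Suppose that $\bp^j$ has type $(\{t_1,\dots,t_{j-1}\},j)$.
Apply Step~1, then Step~2 with some $t_j<1/j$, and then Step~1 again, both times with $2^{-j}\delta$ in place of $\delta$.
The result is a family $\bp^{j+1}$ of type $(\{t_1,\dots,t_j\},j+1)$.

Regard all $\bp^j$ as maps on the compact product $B_\infty$ of all the balls that occur.
Since $\|\bp^{j+1}-\bp^j\|_{C^j}\leq2^{1-j}\delta$, they converge uniformly, in every $C^l$, to a family $\bp^\infty\colon B_\infty\to U$.
Choose $a_j\in B_\infty$ with $\ob(t_i,\bp^j(a_j))=0$ for all $i<j$.
Let $a$ be a limit point of $(a_j)$.
Then $\bp:=\bp^\infty(a)$ is smooth and satisfies $\ob(t_i,\bp)=0$ for every $i$.
By Theorem~\ref{Thm_Kuranishi}(1), \eqref{Eq_Constraints} has solutions for $\bp$ of volume at least $ct_i^{-n/2}\to\infty$.\qed

\section{Proof of Theorem \ref{Thm_Regular}}

We use the same oscillations with larger amplitudes.
To avoid inverting an unknown linearization, we let $\tau$ depend on the unknown vector field.

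\setcounter{step}{0}
\begin{step}
The ansatz.
\end{step}

The bundle of trace-free symmetric tensors has rank $n(n+1)/2-1>n$, and $L$ maps the $1$--jets of vector fields onto it.
By Thom's transversality theorem, there is a smooth vector field $V$ such that $LV$ vanishes nowhere.
Apply Lemma~\ref{Lem_Phases} to $LV$.
Set
\[
\cK:=\{Y\in W^{2,p}:\|Y-V\|_{C^1}\leq r,\ \|Y-V\|_{W^{2,p}}\leq\Lambda\}.
\]
Here $r>0$ is so small that $(LY)^m\neq0$ on $\supp\chi_m$ whenever $\|Y-V\|_{C^1}\leq2r$, and $\Lambda$ will be chosen below.
The set $\cK$ is convex and compact in $C^1$.
In this section $\cO(k^e)$ refers to the $L^p$--norm.
It is uniform on $\cK$, and its constant, as well as those in $\lesssim$, may depend on $\Lambda$.

Let $Y_k$ be the mollification of $Y\in\cK$ at scale $1/k$, defined using a finite atlas, and set $E:=LY_k$.
Since $p=4n$,
\begin{gather*}
\|Y-Y_k\|_{W^{1,p}}\lesssim k^{-1},\qquad\|Y_k\|_{W^{2,p}}\lesssim1,\qquad\|Y_k\|_{W^{3,p}}\lesssim k,\\
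\|Y-Y_k\|_{C^1}\lesssim k^{-3/4},\qquad\|Y_k\|_{C^2}\lesssim k^{1/4}.
\end{gather*}
An \textbf{amplitude} is a smooth, $k$--independent, pointwise function of $(x,Y_k(x),E(x))$.
For large $k$, an amplitude $a$ is bounded in $C^0$ independently of $\Lambda$, and
\begin{equation}\label{Eq_Amplitude}
\nabla a=\cO(1),\qquad\nabla^2a=\cO(k),\qquad\|\nabla a\|_{C^0}\lesssim k^{1/4}.
\end{equation}

Define amplitudes by
\begin{gather*}
J:=\dv LV+Y_k-V-\sqrt\kappa\,|E|\,d\log\tau_*,\qquad\lambda_m:=\lambda_m(E,J),\\
w_m:=w(d\theta_m,E),\qquad z_m:=\frac{|E|\,d\theta_m}{2\sqrt\kappa\,|d\theta_m|^2},\qquad P_m:=L_{d\theta_m}z_m .
\end{gather*}
The last three are needed only near $\supp\chi_m$.
Observe that $P_m(d\theta_m,\cdot)=\sqrt\kappa\,|E|\,d\theta_m$.
With $v:=\sum_m\chi_m\cos k\theta_m$ set
\begin{align*}
u&:=1+k^{-1/2}v,\\
\log\tau&:=\log\tau_*+k^{-1/2}\sum_m\lambda_m\sin k\theta_m,\\
W&:=Y-k^{-3/2}\sum_m\bigl(\chi_m\sin(k\theta_m)w_m+\lambda_m\cos(k\theta_m)z_m\bigr).
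\end{align*}
For large $k$ we have $(u,\tau)\in\cP$.
Amplitudes are bounded in $W^{1,p}\subset C^{3/4}$, and therefore
\begin{equation}\label{Eq_Close}
\|u-1\|_{C^\beta}+\|\tau-\tau_*\|_{C^\beta}\lesssim k^{\beta-1/2}.
\end{equation}
Set $S:=uLW$ and $\cF(Y):=\dv S-\sqrt\kappa\,|S|\,d\log\tau$.

\begin{step}
We have
\begin{equation}\label{Eq_F}
\cF(Y)=(\dv L-1)(Y-V)+\Omega+\cO(k^{-1/2}),
\end{equation}
where $\Omega$ is an oscillatory term whose coefficients are amplitudes.
\end{step}

Set
\[
Z:=\sum_m\bigl(\chi_m\cos(k\theta_m)E^m+\lambda_m\sin(k\theta_m)P_m\bigr),\qquad
H:=\sum_m\lambda_m\cos(k\theta_m)\,d\theta_m .
\]
By \eqref{Eq_Transverse}, $L(W-Y)=k^{-1/2}(Z-vE)+k^{-3/2}Z'$.
Here $Z'$ is a sum of first derivatives of amplitudes multiplied by $\sin k\theta_m$ or $\cos k\theta_m$.
Hence
\[
S=LY+k^{-1/2}Z+k^{-1}v(Z-vE)+\varrho,\qquad
\varrho:=k^{-1/2}v(LY-E)+k^{-3/2}uZ'.
\]
The mollification estimates and \eqref{Eq_Amplitude} give $\varrho=\cO(k^{-3/2})$, $\nabla\varrho=\cO(k^{-1/2})$, and $\|S-E\|_{C^0}\lesssim k^{-1/2}$.
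In particular, $S$ vanishes nowhere.

Since $E^m(d\theta_m,\cdot)=0$, we obtain
\[
\dv S=\dv LY+k^{1/2}\sqrt\kappa\,|E|H+\Omega'+\cO(k^{-1/2}).
\]
Here $\Omega'$ arises from differentiating the trigonometric factors in $k^{-1}v(Z-vE)$, so it is oscillatory.
On the other hand,
\[
|S|=|E|+k^{-1/2}\frac{\langle E,Z\rangle}{|E|}+\cO(k^{-1}),\qquad
d\log\tau=d\log\tau_*+k^{1/2}H+\cO(k^{-1/2}),
\]
and $S$, $Z$, and $H$ are uniformly bounded.
The terms of order $k^{1/2}$ in $\cF(Y)$ cancel, which leaves
\[
\cF(Y)=\dv LY-\sqrt\kappa\,|E|\,d\log\tau_*-\sqrt\kappa\,\frac{\langle E,Z\rangle}{|E|}H+\Omega'+\cO(k^{-1/2}).
\]
By \eqref{Eq_Force}, $\sqrt\kappa\,\langle E,Z\rangle H/|E|$ is the sum of $J$ and an oscillatory term.
Inserting the definition of $J$ and using $Y-Y_k=\cO(k^{-1})$ proves \eqref{Eq_F}.

\begin{step}
For $k\gg1$, the map $\cF$ has a zero in $\cK$.
\end{step}

The operator $\dv L$ is elliptic, formally self-adjoint, and non-positive.
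Therefore $\dv L-1$ is an isomorphism $W^{2,p}\to L^p$ and $W^{1,p}\to W^{-1,p}$.
Set
\[
\Psi(Y):=Y-(\dv L-1)^{-1}\cF(Y)=V-(\dv L-1)^{-1}\bigl(\Omega+\cO(k^{-1/2})\bigr).
\]
Since $\Omega$ is bounded in $C^0$ independently of $\Lambda$, we can fix $\Lambda$ such that $\|\Psi(Y)-V\|_{W^{2,p}}\leq\Lambda$ for all large $k$.
By \eqref{Eq_Parts} and \eqref{Eq_Amplitude}, $\|\Omega\|_{W^{-1,p}}\lesssim k^{-1}$.
Thus $\Psi(Y)-V\to0$ in $W^{1,p}$ and, by interpolation, in $C^1$, uniformly on $\cK$.
It follows that $\Psi(\cK)\subset\cK$ for large $k$.

Fix such a $k$.
If $Y^{(i)}\to Y$ in $C^1$ within $\cK$, then the convergence is weak in $W^{2,p}$, and the mollifications converge in $C^\infty$.
Hence $\cF(Y^{(i)})\to\cF(Y)$ weakly in $L^p$, and $\Psi(Y^{(i)})\to\Psi(Y)$ in $C^1$.
By Schauder's fixed point theorem, $\Psi$ has a fixed point.

The corresponding $W\in W^{2,p}$ solves \eqref{Eq_Limit} for the smooth pair $(u,\tau)$, and $LW$ vanishes nowhere.
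By elliptic regularity, $W$ is smooth.
In view of \eqref{Eq_Close}, this completes the proof.\qed

\appendix

\section{The exponent $1/2$}\label{Sec_Exponent}

\begin{prop}\label{Prop_Exponent}
Let $g$ and $\sigma$ be as in Theorem~\ref{Thm_DGH} and let $\beta\in(1/2,1)$.
There is a $\delta>0$ such that the set of solutions of \eqref{Eq_Constraints} is compact for every $(u,\tau)\in\cP$ with $\|u-1\|_{C^\beta}+\|\log\tau\|_{C^\beta}<\delta$.
\end{prop}

\begin{proof}
Suppose that $W\in W^{2,p}$ satisfies
\[
\dv LW=-\dv\bigl((u-1)LW\bigr)+a\sqrt\kappa\,|uLW|\,d\log\tau\qquad\text{with } a\in(0,1].
\]
By elliptic regularity, $W\in C^{1,\beta}$.
Set $C^{\beta-1}:=B^{\beta-1}_{\infty,\infty}$.
Since $2\beta-1>0$, multiplication is a bounded map $C^\beta\times C^{\beta-1}\to C^{\beta-1}$ \cite[Section 2.8]{BCD11}.
Since $g$ has no conformal Killing fields, the Schauder estimate gives
\[
\|W\|_{C^{1,\beta}}\leq C\|\dv LW\|_{C^{\beta-1}}\leq C'\delta\|W\|_{C^{1,\beta}}.
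\]
Hence $W=0$ if $\delta$ is small, and Theorem~\ref{Thm_DGH} applies.
\end{proof}

\end{document}
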